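\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{The Query Complexity of Correlated Equilibria in Potential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hart and Nisan proved that an \emph{exact} correlated equilibrium of an
$n$-player game cannot be found with fewer than exponentially many pure payoff
queries. We settle the corresponding problem for \emph{potential games}. In
every weighted potential game, a randomized algorithm finds an exact
correlated equilibrium in expected time polynomial in the number of players,
the number of actions, and the bit length of the payoffs. The previous bounds
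were exponential, as they must be for Nash equilibria. Both hypotheses are
needed: deterministic algorithms have exponential cost even when all players
have the same payoff, and randomized algorithms have exponential cost when the
potential is only ordinal.
\end{abstract}

\section{Introduction}

Correlated equilibrium (Aumann 1974) is known as the tractable notion of
equilibrium, but the algorithms behind this reputation come with conditions.
Regret-based procedures (Foster and Vohra 1997, Hart and Mas-Colell 2000) need
only payoffs at pure profiles, but they take time polynomial in
$1/\varepsilon$ to reach accuracy $\varepsilon$. The algorithms of
Papadimitriou and Roughgarden (2008) and Jiang and Leyton-Brown (2015) are
exact, but they need exact expected payoffs at \emph{mixed} profiles. Such an
expectation is a sum of exponentially many terms, and it is \#P-hard to compute
when payoffs are given by circuits.

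In general one cannot have the best of both. With pure queries only, an exact
correlated equilibrium costs $2^{\Omega(n)}$ in games with $n$ players and two
actions each. Babichenko and Barman (2015) proved this for deterministic
algorithms, and Hart and Nisan (2018) for randomized ones.\footnote{A different
obstacle arises when a single player has exponentially many actions; see
Anagnostides et al.\ (2026). Here the action sets are listed explicitly.} This
leaves the question of which games admit an efficient exact algorithm when
expectations are unavailable.

The first class to ask about is the \emph{potential games} of Monderer and
Shapley (1996), which include all common-payoff games. Here the known results
suggest hardness. Finding a pure Nash equilibrium is local search, which needs
$2^{n/2-o(n)}$ queries (Aldous 1983). Finding a mixed one needs
$2^{n^{\Omega(1)}}$ bits of communication, and hence that many queries
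(Babichenko and Rubinstein 2020). On the other hand, the hard games of Hart and
Nisan are not potential games. To our knowledge the problem has been open in
both directions. The best upper bounds we know of come from searching for a
pure equilibrium, and they are exponential either in $n$ or in the bit length
of the payoffs.

We show that the problem is polynomial.

\bigskip

\noindent\textbf{Theorem A.} \emph{There is a \textbf{randomized} algorithm
that finds an \textbf{exact} correlated equilibrium in every $n$-player
weighted potential game with at most $m$ actions per player and $b$-bit integer
payoffs, using only pure queries. It never errs, and its expected running time
is polynomial in $n$, $m$, and $b$.}

\bigskip

The algorithm need not be given the potential or the weights. The next two
results show that it needs its randomness, and that it needs the potential to
be cardinal. In both, the cost is the number of queries plus the size of the
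support of the output.

\bigskip

\noindent\textbf{Theorem B.} \emph{For large $n$, every \textbf{deterministic}
algorithm that finds an exact correlated equilibrium in all $n$-player
two-action common-payoff games with $2n$-bit payoffs has worst-case cost more
than $2^{n/40}$.}

\bigskip

\noindent\textbf{Theorem C.} \emph{Every randomized algorithm that finds, with
probability at least $1/2$, an exact correlated equilibrium in all $n$-player
two-action \textbf{ordinal} potential games with $O(n\log n)$-bit payoffs has
worst-case expected cost $\Omega(2^{n/2}/n^{2})$.}

\bigskip

For two actions and payoffs of polynomial length, the cost of an exact
correlated equilibrium is thus as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|c|}
\hline
& \textbf{Randomized} & \textbf{Deterministic} \\ \hline\hline
Common payoff & polynomial (Theorem A) & $2^{\Omega(n)}$ (Theorem B) \\ \hline
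Weighted potential & polynomial (Theorem A) & $2^{\Omega(n)}$ (Theorem B) \\ \hline
Ordinal potential & $2^{\Omega(n)}$ (Theorem C) & $2^{\Omega(n)}$ (Theorem B) \\ \hline
\end{tabular}
\]

\bigskip

\noindent\textbf{Remark: The method and its sources.} The starting point is
the key idea of Hart and Nisan. They read the payoff gains from unilateral
deviations as a flow on the hypercube. Adding up the equilibrium inequalities
shows that every correlated equilibrium has in its support a
\emph{non-positive vertex}, one whose outflow does not exceed its inflow. They
then hide that vertex at the end of a long path.

We use their reduction in the opposite direction. A procedure that finds
non-positive vertices under arbitrary weights is a separation oracle for the
dual program of Hart and Schmeidler (1989), and so it can drive the ellipsoid
method as in Papadimitriou and Roughgarden (2008) and Jiang and Leyton-Brown
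(2015). Our main contribution is such a procedure. In a potential game the flow
is a gradient (see Candogan et al.\ 2011), and we prove that a gradient flow
cannot be confined to a thin path. Every region without a non-positive vertex
has a large boundary, when size is measured by the amount of flow
(Lemma~\ref{l:iso}). A random walk that samples in proportion to the flow must
therefore reach a non-positive vertex quickly. The weights can differ by
exponential factors, and it is essential that the inequality depends on them
only logarithmically.

Lemma~\ref{l:split} is in the spirit of the $\ell_1$ bounds on electrical flows
of Kelner and Maymounkov (2011) and Schild, Rao, and Srivastava (2018). Its
proof combines two standard devices: a sector condition obtained from a cycle
decomposition (see Komorowski, Landim, and Olla 2012) and complex interpolation
(Stein 1970). Theorem B combines the closure argument of Hart and Nisan with a
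new adversary. Theorem C adapts their path construction, using a clock as in
Zhang (2009).

\section{Extensions, Variations, and Open Problems}

\noindent\textbf{(a) Real payoffs}

Consider an exact potential game with payoffs in $[0,1]$. Normalize the
potential to vanish at a fixed profile. Its value at any other profile then
lies in $[-n,n]$ and can be computed from $n+1$ queries, by changing one action
at a time. Round it to multiples of $\varepsilon/2$ and apply Theorem A to the
resulting common-payoff game. This gives an $\varepsilon$-correlated
equilibrium of the original game in expected time polynomial in $n$, $m$, and
$\log(1/\varepsilon)$.

\bigskip

\noindent\textbf{(b) The dependence on the bit length}

The dependence on $b$ in Theorem A cannot be removed. Let $\psi$ be the
function of Section~\ref{s:ordinal}, built from a walk of length $N$, and give
all players the payoff $(n+1)^{\psi+n}$. A vertex that has a neighbor with
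larger $\psi$ is positive, so the only non-positive vertex is the end of the
path. Here $b=O((N+n)\log n)$, and Lemma~\ref{l:hit} gives a lower bound of
$\Omega(N/n^{2})$ for every $2n^{2}\le N<2^{\lfloor n/2\rfloor}$.

\bigskip

\noindent\textbf{(c) A team with outsiders}

Theorem A survives the addition of a constant number of players with arbitrary
payoffs. Suppose that for each action profile of these outsiders, the other
players play a weighted potential game, always with the same weights. This
includes the team-against-adversary games of von Stengel and Koller (1997).

Given the rates of Section~\ref{s:npv}, average the team's payoffs over the
outsiders' stationary distributions. The result is a weighted potential game
whose payoffs, after clearing denominators, have polynomial length. Find a
non-positive vertex of it by Lemma~\ref{l:main}. The outsiders' own terms
average to zero by stationarity. Hence one of their polynomially many profiles
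completes this vertex to a non-positive vertex of the whole game, and
Lemma~\ref{l:ell} applies.

\bigskip

\noindent\textbf{(d) Games given by circuits}

If the common payoff is given by a Boolean circuit, then finding a pure
equilibrium is PLS-complete (Johnson, Papadimitriou, and Yannakakis 1988).
Theorem A finds an exact correlated equilibrium in zero-error expected
polynomial time. By Theorem B, a deterministic polynomial algorithm would have
to look inside the circuit.

\bigskip

\textbf{Open Problem.} Is there such a deterministic algorithm?

\section{Model and Preliminaries}

\subsection{Potential Games and Correlated Equilibria}

\begin{itemize}
\item \textbf{Game:} Player $i$ has an action set $A_i$ with
$2\le|A_i|\le m$, and $n\ge2$. The profiles, or \emph{vertices}, are the
elements of $V=A_1\times\dots\times A_n$. The payoffs are
$u_i:V\to\{0,\dots,2^{b}-1\}$. We write $v^{i\to a}$ for $v$ with its $i$th
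action replaced by $a$.

\item \textbf{Potential:} The game is a \emph{weighted potential game} if there
are $\varphi:V\to\mathbb R$ and reals $c_1,\dots,c_n>0$ with
\[
u_i(v^{i\to a})-u_i(v)=c_i\bigl(\varphi(v^{i\to a})-\varphi(v)\bigr)
\qquad\text{for all }i,a,v.
\]
It is an \emph{exact} potential game if all $c_i=1$. It is an \emph{ordinal}
potential game if the two sides are required only to have the same sign.

\item \textbf{Regret:} The vector $R(v)$ has one coordinate for each triple
$(i,a,a')$ with $a\ne a'$ in $A_i$, namely
\[
R_{i,a,a'}(v)=\mathbf 1[v_i=a]\,\bigl(u_i(v^{i\to a'})-u_i(v)\bigr).
\]
Its dimension is $d\le nm^{2}$.

\item \textbf{Correlated equilibrium (CE):} A distribution $x$ on $V$ is a CE
if every coordinate of $\sum_v x(v)R(v)$ is at most $0$. It is an
$\varepsilon$-CE if every coordinate is at most $\varepsilon$.
\end{itemize}

\subsection{The Computational Problem}

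We use the model of Hart and Nisan.

\begin{itemize}
\item \textbf{Queries:} A query is a vertex $v$, and its answer is
$u_1(v),\dots,u_n(v)$.
\item \textbf{Output:} A CE, written as a list of vertices with their
probabilities.
\item \textbf{Cost:} The number of queries plus the length of this list.
\end{itemize}

For lower bounds we may therefore assume that the algorithm queries every
vertex that it lists.

\subsection{The Hypercube}

Suppose that all action sets are $\{0,1\}$, and let $v^{(i)}$ be $v$ with bit
$i$ flipped. The coordinates of $R(v)$ add up to
\[
\sum_i\bigl(u_i(v^{(i)})-u_i(v)\bigr).
\]
Call $v$ \emph{positive} if this sum is positive. Adding the CE inequalities
gives the observation of Hart and Nisan:
\begin{equation}\label{e:npv}
\text{the support of every CE contains a non-positive vertex.}
\end{equation}

We also need a standard bound on the simple random walk on $\{0,1\}^{h}$. Let
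$\sigma$ be the average of $h$ independent uniform signs. The eigenvalues of the
walk, counted with multiplicity, are distributed as $\sigma$, and the
eigenfunctions are the $\pm1$-valued characters. So for all vertices $v,v'$,
\begin{equation}\label{e:walk}
\Pr[\text{the walk from $v$ is at $v'$ after $r$ steps}]\le\mathbb E|\sigma|^{r}.
\end{equation}

\section{Randomized Algorithms for Weighted Potential Games}

This section proves Theorem A.

\subsection{The Weighted Non-Positive Vertex Problem}\label{s:npv}

\noindent\textbf{The ``Weighted Non-Positive Vertex'' (WNPV) problem:}

\begin{itemize}
\item \textbf{Input:} Query access to a game, and \emph{rates}
$y_{i,a,a'}\in\{1,\dots,Y\}$, one for each coordinate of $R$.
\item \textbf{Output:} A vertex $v$ with $y\cdot R(v)\le0$.
\end{itemize}

In this section, ``positive'' and ``non-positive'' refer to the sign of
$y\cdot R(v)$.

\begin{lemma}\label{l:main}
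In weighted potential games, WNPV can be solved without error in expected time
polynomial in $n$, $m$, $b$, and $\log Y$.
\end{lemma}

Theorem A follows from this and the next lemma.

\begin{lemma}\label{l:ell}
If WNPV can be solved without error in expected polynomial time in a class of
games, then so can the problem of finding an exact CE. The CE has support of
size at most $d+1$.
\end{lemma}

\begin{proof}
We use the following form of the ellipsoid method (Gr\"otschel, Lov\'asz, and
Schrijver 1988, Theorem 6.4.1). Suppose that a polyhedron in $\mathbb R^{d}$ is
defined by inequalities of encoding length at most $\beta$ each, and is given by
a strong separation oracle. Then a deterministic algorithm decides whether it is
empty in oracle time polynomial in $d$ and $\beta$.

For $U\subseteq V$ let
\[
K_U=\{y\in\mathbb R^{d}:\ \text{all coordinates of $y$ are at least }1,\quad
y\cdot R(v)\ge1\ \text{for all }v\in U\}.
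\]
We give a separation oracle for $K_V$. If a rational point $y$ has a coordinate
below $1$, return that constraint. Otherwise clear denominators and solve WNPV.
This gives a vertex $v$ with $y\cdot R(v)\le0$, and we return its constraint,
which takes at most $nm$ queries to write down. Answers are stored, so a
repeated point gets the same answer.

The oracle rejects every point, so the algorithm reports that $K_V$ is empty.
Let $U$ be the set of vertices that were returned. It has polynomial size. All
the answers were also valid for $K_U$, so $K_U$ is empty too.

Suppose that no distribution $x$ on $U$ has $\sum_v x(v)R(v)\le0$. By the
minimax theorem there is $y\ge0$ with $y\cdot R(v)>0$ for all $v\in U$. Perturb
$y$ to make all its coordinates positive, and scale it up. This gives a point of
$K_U$, a contradiction. So some CE is supported on $U$. Linear programming finds
a basic one, which has at most $d+1$ nonzero probabilities.

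The number of oracle calls and the length of each are bounded by a fixed
polynomial, so the total expected time is polynomial.
\end{proof}

\subsection{A Walk on Lines}

Fix a weighted potential game and rates $y$. Define
\[
F_i(v)=\sum_{a\ne v_i}y_{i,v_i,a}\bigl(u_i(v^{i\to a})-u_i(v)\bigr).
\]
These are integers, and $y\cdot R(v)=\sum_iF_i(v)$.

Consider the continuous-time Markov chain on $A_i$ that jumps from $a$ to $a'$
at rate $y_{i,a,a'}$. Its stationary distribution $\pi_i$ is rational and can be
computed in polynomial time. The balance equation at $a$ gives
$\pi_i(a)(m-1)Y\ge1-\pi_i(a)$, and so
\begin{equation}\label{e:pi}
\pi_i(a)\ge\frac1{mY}.
\end{equation}
Let $\pi=\pi_1\times\dots\times\pi_n$, and for $f:V\to\mathbb R$ write
$\|f\|=\sum_v\pi(v)|f(v)|$.

\begin{definition}
A \emph{line} in direction $i$ is a set of vertices obtained by fixing the
actions of all players except $i$. A \emph{plane} in directions $i\ne j$ is
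obtained by fixing all actions except those of $i$ and $j$. The \emph{weight} of
a line $\ell$ in direction $i$ is
\[
w(\ell)=\sum_{v\in\ell}\pi(v)|F_i(v)|.
\]
A line is \emph{clean} if all its vertices are positive.
\end{definition}

The weight of a set of lines is the sum of their weights. When a plane $P$
appears as an argument of $w$, it stands for the set of lines contained in $P$.
Every line lies in exactly $n-1$ planes.

\bigskip

\noindent\textbf{The algorithm for WNPV:}

\begin{enumerate}
\item Take any vertex $v$. If it is non-positive, output it. Otherwise
$F_i(v)\ne0$ for some $i$. Let $\ell$ be the line through $v$ in direction $i$,
so that $w(\ell)>0$.
\item If $\ell$ contains a non-positive vertex, output that vertex.
\item Choose uniformly one of the $n-1$ planes $P$ that contain $\ell$. Replace
$\ell$ by a line $\ell'$ of $P$, chosen with probability $w(\ell')/w(P)$, and
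return to step 2.
\end{enumerate}

An iteration makes $O(nm^{2})$ queries. Its probabilities are rationals of
polynomial length, so it can be carried out exactly in expected polynomial time.
The output is always correct. It remains to bound the number of iterations.

\subsection{Splitting the Identity}

The potential enters only through the analysis. Define operators on functions
$f:V\to\mathbb R$ by
\[
(L_if)(v)=c_i\sum_{a\ne v_i}y_{i,v_i,a}\bigl(f(v^{i\to a})-f(v)\bigr),
\qquad L=\sum_iL_i.
\]
Then
\begin{equation}\label{e:grad}
F_i=L_i\varphi .
\end{equation}
The $L_i$ commute, because they act on different coordinates. Each $L_i$
generates the chain on $A_i$ described above, run at speed $c_i$. In particular,
$L_if$ has $\pi$-mean zero on every line in direction $i$.

Put $\Lambda=\ln(2mY)$ and $C=90m^{3}\Lambda^{2}$.

\begin{lemma}\label{l:split}
There are linear operators $T_1,\dots,T_n$ such that, for all $f$, $i$, and $j$:
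\begin{enumerate}
\item[(i)] $\sum_iT_if=f-\mathbb E_\pi f$;
\item[(ii)] $T_iL_j=T_jL_i$;
\item[(iii)] $\|T_if\|\le C\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
T_i=-\int_0^\infty L_ie^{tL}\,dt .
\]
The integral converges because $e^{tL}f$ tends to the constant
$\mathbb E_\pi f$ exponentially fast, and $L_i$ annihilates constants. Summing
over $i$ gives (i), and commutativity gives (ii).

For (iii), note that $e^{t(L-L_i)}$ is a Markov operator that preserves $\pi$,
so it does not increase $\|\cdot\|$. Hence
\[
\|T_if\|\le\int_0^\infty\|L_ie^{tL_i}f\|\,dt .
\]
The right-hand side does not change when $L_i$ is multiplied by a positive
constant, so we may take $c_i=1$. Let $M$ be the matrix of $L_i$ on $A_i$. For
$a,a'\in A_i$ define the entire function
\[
g_{aa'}(z)=\frac{\pi_i(a)}{\pi_i(a')}\,e^{zM}(a,a').
\]
Working line by line, we get
$\|L_ie^{tL_i}f\|\le\|f\|\sum_{a,a'}|g_{aa'}'(t)|$. It is therefore enough to
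show that each $g=g_{aa'}$ satisfies
\begin{equation}\label{e:var}
\int_0^\infty|g'(t)|\,dt\le90m\Lambda^{2}.
\end{equation}

\emph{A bound for very small and very large times.} The chain jumps to any
fixed state at rate at least $1$. So two copies of it can be coupled to meet by
time $t$, except with probability $e^{-t}$. Thus the entries in a column of
$e^{tM}$ differ by at most $e^{-t}$, and the entries of $Me^{tM}$ are at most
$mYe^{-t}$ in absolute value. With (\ref{e:pi}) this gives
\begin{equation}\label{e:crude}
|g'(t)|\le(mY)^{2}e^{-t}.
\end{equation}

\emph{A bound in a sector.} Let $f:A_i\to\mathbb C$. In the inner product of
$L^{2}(\pi_i)$,
\[
\langle-Mf,f\rangle=\sum_{s\ne s'}\pi_i(s)\,y_{i,s,s'}\,
\bigl(f(s)-f(s')\bigr)\overline{f(s)} .
\]
By stationarity the numbers $\pi_i(s)y_{i,s,s'}$ form a circulation. It is a
nonnegative combination of directed cycles, each of length at most $m$. Consider
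one such cycle $s_0,s_1,\dots,s_k=s_0$, and put $\delta_r=f(s_r)-f(s_{r+1})$.
Its contribution is $\zeta=\sum_r\delta_r\overline{f(s_r)}$, and
$\operatorname{Re}\zeta=\frac12\sum_r|\delta_r|^{2}$. Since $\sum_r\delta_r=0$,
we may subtract $f(s_0)$ from $f$ without changing $\zeta$. Therefore
\[
|\zeta|\le\Bigl(\sum_r|\delta_r|\Bigr)^{2}\le2m\operatorname{Re}\zeta .
\]
Let $\theta=1/(4m)$. For every $z$ with $|\arg z|\le\theta$ it follows that
$\operatorname{Re}(z\zeta)\ge0$, and hence that
$\operatorname{Re}\langle zMf,f\rangle\le0$. So the $L^{2}(\pi_i)$-norm of
$e^{tzM}f$ is nonincreasing in $t\ge0$, and $e^{zM}$ is a contraction. Applying
it to the indicator of $a'$ gives
\[
|g(z)|\le\sqrt{\pi_i(a)/\pi_i(a')}\le e^{\Lambda}
\qquad\text{for }|\arg z|\le\theta .
\]

\emph{Interpolation.} For real $t\ge0$, stationarity gives $0\le g(t)\le1$.
Apply Hadamard's three-lines theorem to $\xi\mapsto g(e^{\xi})$ on the strips
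$0\le\pm\operatorname{Im}\xi\le\theta$. It gives
$|g(z)|\le e^{\Lambda|\arg z|/\theta}$ throughout the sector. So $|g|\le e$
when $|\arg z|\le\theta/\Lambda$. This smaller sector contains the disc of
radius $t\theta/(2\Lambda)$ around each $t>0$. Cauchy's estimate now gives
\begin{equation}\label{e:fine}
|g'(t)|\le\frac{2e\Lambda}{\theta t}\le\frac{22m\Lambda}{t}.
\end{equation}

Use (\ref{e:fine}) for $(mY)^{-2}\le t\le(mY)^{2}$, where the integral is at
most $88m\Lambda^{2}$. Use (\ref{e:crude}) on the two remaining intervals, where
the integral is at most $1$ each. This proves (\ref{e:var}).
\end{proof}

\subsection{An Isoperimetric Inequality}

For a set $S$ of lines, define its \emph{boundary} by
\[
\partial S=\sum_{P}\min\{w(P\cap S),\,w(P\setminus S)\},
\]
where $P$ ranges over all planes. Write $\partial_{ij}S$ for the part of this
sum that comes from planes in directions $i$ and $j$.

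The next lemma is the heart of the proof. We cut the flow off outside $S$. The
part that remains is a gradient except on planes that $S$ splits, and it has
sinks only at vertices that $S$ splits. The operators $T_i$ recover it from
these two defects.

\begin{lemma}\label{l:iso}
If all lines in $S$ are clean, then $w(S)\le3nC\,\partial S$.
\end{lemma}

\begin{proof}
Let $G_i(v)=F_i(v)$ if the line through $v$ in direction $i$ belongs to $S$, and
let $G_i(v)=0$ otherwise. Put $G=\sum_iG_i$. Then $w(S)=\sum_i\|G_i\|$. By
(\ref{e:grad}), each $G_i$ has mean zero. Lemma~\ref{l:split}(i) therefore gives
\begin{equation}\label{e:dec}
G_i=\sum_jT_jG_i=T_iG+\sum_{j\ne i}\bigl(T_jG_i-T_iG_j\bigr).
\end{equation}
We bound the two kinds of terms on the right.

\emph{The first term.} Fix a vertex $v$, and let $I$ be the set of directions in
which the line through $v$ belongs to $S$. If $I$ is empty then $G(v)=0$.
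Otherwise $v$ is positive, so
\[
G(v)=\sum_{i\in I}F_i(v)>-\sum_{j\notin I}F_j(v).
\]
In either case the negative part of $G(v)$ is at most
\[
\min\Bigl\{\sum_{i\in I}|F_i(v)|,\ \sum_{j\notin I}|F_j(v)|\Bigr\}
\le\sum_{i\in I,\,j\notin I}\min\{|F_i(v)|,|F_j(v)|\}.
\]
Multiply by $\pi(v)$ and sum over $v$. Assign the term $(v,i,j)$ to the plane
$P$ through $v$ in directions $i$ and $j$. At each vertex of $P$ that
contributes a term, one of its two lines in $P$ belongs to $S$ and the other
does not. So the total assigned to $P$ is at most $w(P\cap S)$, and also at most
$w(P\setminus S)$. The negative part of $G$ thus has norm at most $\partial S$.
Since $G$ has mean zero,
\begin{equation}\label{e:div}
\|G\|\le2\,\partial S .
\end{equation}

\emph{The other terms.} Fix $i\ne j$ and a plane $P$ in these directions. Its
indicator $\mathbf 1_P$ does not depend on coordinates $i$ and $j$. By
(\ref{e:grad}), $F_i\mathbf 1_P=L_i(\varphi\mathbf 1_P)$ and
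$F_j\mathbf 1_P=L_j(\varphi\mathbf 1_P)$. Lemma~\ref{l:split}(ii) now shows that
\[
T_j(F_i\mathbf 1_P)=T_i(F_j\mathbf 1_P).
\]
This is where the existence of a potential is used. It gives two expressions for
the same function:
\[
T_j(G_i\mathbf 1_P)-T_i(G_j\mathbf 1_P)
=T_i\bigl((F_j-G_j)\mathbf 1_P\bigr)-T_j\bigl((F_i-G_i)\mathbf 1_P\bigr).
\]
By Lemma~\ref{l:split}(iii), the left side has norm at most $C\,w(P\cap S)$, and
the right side has norm at most $C\,w(P\setminus S)$. The planes in directions
$i$ and $j$ partition $V$. Summing over them gives
\begin{equation}\label{e:curl}
\|T_jG_i-T_iG_j\|\le C\,\partial_{ij}S .
\end{equation}

Finally, take norms in (\ref{e:dec}) and sum over $i$. By (\ref{e:div}) and
(\ref{e:curl}),
\[
w(S)\le2nC\,\partial S+2C\,\partial S\le3nC\,\partial S .
\]
\end{proof}

\subsection{The Walk Stops Quickly}

What remains is the Cheeger inequality for a killed chain (cf.\ Lawler and Sokal
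1988). We include the short argument.

\bigskip

\begin{proof}[Proof of Lemma \ref{l:main}]
Step 3 defines a Markov chain $p$ on the lines of positive weight. It is
reversible with respect to $w$, since
\[
q(\ell,\ell'):=w(\ell)\,p(\ell,\ell')
=\frac1{n-1}\sum_{P\supseteq\ell,\ell'}\frac{w(\ell)w(\ell')}{w(P)}
\]
is symmetric. For every set $S$ of clean lines, Lemma~\ref{l:iso} gives
\begin{equation}\label{e:cond}
\sum_{\ell\in S,\,\ell'\notin S}q(\ell,\ell')
=\frac1{n-1}\sum_{P:\,w(P)>0}\frac{w(P\cap S)\,w(P\setminus S)}{w(P)}
\ge\frac{\partial S}{2n}\ge\kappa\,w(S),
\end{equation}
where $\kappa=1/(6n^{2}C)$.

Assume that the first line $\ell_0$ is clean, since otherwise the algorithm
stops at once. Let $p_0$ be the restriction of $p$ to the clean lines. It has
nonnegative entries and is self-adjoint in $L^{2}(w)$. So its norm $\lambda$ is
an eigenvalue with a nonnegative eigenfunction $f$. Extend $f$ by zero to all
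lines, and normalize it so that $\sum_\ell w(\ell)f(\ell)^{2}=1$. With sums taken
over unordered pairs,
\[
\sum q(\ell,\ell')\bigl(f(\ell)-f(\ell')\bigr)^{2}=1-\lambda,
\qquad
\sum q(\ell,\ell')\bigl(f(\ell)+f(\ell')\bigr)^{2}\le2 .
\]
Apply (\ref{e:cond}) to the sets $\{f^{2}>s\}$ and integrate over $s>0$. By the
Cauchy--Schwarz inequality,
\[
\kappa\le\sum q(\ell,\ell')\,|f(\ell)^{2}-f(\ell')^{2}|\le\sqrt{2(1-\lambda)} .
\]
Hence $\lambda\le1-\kappa^{2}/2$.

The total weight $W$ of all lines is at most $nmY2^{b}$. Since $F_i$ is
integer-valued, (\ref{e:pi}) gives $w(\ell_0)\ge(mY)^{-n}$. The probability that
the first $k+1$ lines are all clean is
\[
(p_0^{k}\mathbf 1)(\ell_0)\le\lambda^{k}\sqrt{W/w(\ell_0)}
\le e^{-k\kappa^{2}/2}\sqrt{n\,2^{b}(mY)^{n+1}} .
\]
The expected number of iterations is therefore
$O(\kappa^{-2}(n\Lambda+b))=O(n^{4}m^{6}\Lambda^{4}(n\Lambda+b))$.
\end{proof}

Lemmas \ref{l:main} and \ref{l:ell} together prove Theorem A.

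\section{Deterministic Algorithms for Common-Payoff Games}

This section proves Theorem B. All players have two actions and the same payoff
$\varphi$. A vertex $v$ is then positive exactly when
\[
\Delta\varphi(v):=\sum_i\bigl(\varphi(v^{(i)})-\varphi(v)\bigr)>0 .
\]
Fix a deterministic algorithm, let $T=\lfloor2^{n/40}\rfloor$, and let $n$ be
large. We construct $\varphi$ so that the first $T$ vertices queried are all
positive. By (\ref{e:npv}), the cost of the algorithm on $\varphi$ then exceeds
$T$.

\subsection{Closure}

The \emph{closure} $Q^{*}$ of $Q\subseteq\{0,1\}^{n}$ is the smallest superset
of $Q$ such that every vertex outside it has at most $n/8$ neighbors in it. We
use two published facts.

\begin{itemize}
\item Every nonempty $U\subseteq\{0,1\}^{n}$ induces a subgraph of average
degree at most $\log_2|U|$ (Hart 1976).
\item If $|Q|<2^{n/8-1}$, then $|Q^{*}|\le2|Q|$ (Hart and Nisan 2018).
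\end{itemize}

Let $Q_t$ be the set of the first $t$ queries. When the $t$th query arrives, the
adversary processes all of $N_t=Q_t^{*}\setminus Q_{t-1}^{*}$, in the
``polite'' order of Hart and Nisan. To obtain this order, repeatedly remove from
$N_t$ a vertex with the fewest remaining neighbors, and list the vertices in
reverse order of removal. Since $|N_t|\le2T\le2^{n/8}$, each vertex has at most
$n/8$ earlier neighbors in $N_t$. It also has at most $n/8$ neighbors in
$Q_{t-1}^{*}$.

Let $z_1,\dots,z_J$ be all the processed vertices in order, so that $J\le2T$.
Put $Z_j=\{z_1,\dots,z_j\}$ and $K=\lceil2^{n/16}\rceil$.

\begin{lemma}\label{l:escape}
The simple random walk from $z_j$ avoids $Z_j$ at all times $1,\dots,K$ with
probability at least $\frac12\,2^{-n/38}$.
\end{lemma}

\begin{proof}
Suppose that $z_j\in N_t$. Call a step \emph{good} if it ends outside
$Q_t^{*}$, or if it goes from a vertex of $N_t$ to a later vertex of $N_t$. From
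any vertex of $N_t$, and from any vertex outside $Q_t^{*}$, a step is good with
probability at least $3/4$. A walk from $z_j$ that takes only good steps never
returns to $Z_j$. Let $k=2\lfloor n/32\rfloor$. The walk avoids $Z_j$ at times
$1,\dots,k$ with probability at least $(3/4)^{k}\ge2^{-n/38}$.

For $r\ge k$, the bound in (\ref{e:walk}) is at most
\[
\mathbb E\sigma^{k}\le(k-1)!!\,n^{-k/2}\le(k/n)^{k/2}\le16\cdot2^{-n/8}.
\]
So the probability of visiting $Z_j$ at some time between $k$ and $K$ is at most
$16KJ\,2^{-n/8}=O(2^{-3n/80})$. Since $3/80>1/38$, the lemma follows.
\end{proof}

\subsection{The Adversary}

Each time a vertex is processed, the adversary raises the payoff away from the
processed set. The increase is almost harmonic there, so it does little harm to
vertices that are processed later.

Let $s_{j,r}(v)$ be the probability that the walk from $v$ avoids $Z_j$ at all
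times $0,\dots,r$, and put
\[
h_j=\frac1K\sum_{r=0}^{K-1}s_{j,r}.
\]

\begin{lemma}\label{l:bump}
The function $h_j$ takes values in $[0,1]$ and vanishes on $Z_j$. Moreover,
$\Delta h_j\ge-n/K$ outside $Z_j$, and
$\Delta h_j(z_j)\ge\frac n2\,2^{-n/38}$.
\end{lemma}

\begin{proof}
The first assertion is immediate. For $v\notin Z_j$, the average of $s_{j,r}$
over the neighbors of $v$ is $s_{j,r+1}(v)$. So the sum telescopes:
\[
\Delta h_j(v)=\frac nK\bigl(s_{j,K}(v)-s_{j,0}(v)\bigr)\ge-\frac nK .
\]
Finally, $h_j\ge s_{j,K-1}$ and $h_j(z_j)=0$. Hence $\Delta h_j(z_j)$ is at
least $n$ times the probability in Lemma~\ref{l:escape}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $H_j=\lfloor2^{n}h_j\rfloor$ and $\varphi=\sum_{j\le J}H_j$. The adversary
answers a query, after processing its closure, with the sum of the $H_j$
defined so far. All later $H_j$ vanish at the queried vertex, so every answer
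agrees with $\varphi$. The values of $\varphi$ are nonnegative integers less
than $2^{2n}$.

Consider $z_j$. For $j'>j$, the function $H_{j'}$ is nonnegative and vanishes at
$z_j$, so $\Delta H_{j'}(z_j)\ge0$. For $j'\le j$ we use Lemma~\ref{l:bump},
losing at most $n$ per term to rounding. Thus
\[
\Delta\varphi(z_j)\ge n\,2^{n}\Bigl(\frac12\,2^{-n/38}-\frac JK\Bigr)-nJ>0,
\]
because $J/K=O(2^{-3n/80})$. Every queried vertex is one of the $z_j$, and is
therefore positive.
\end{proof}

\section{Randomized Algorithms for Ordinal Potential Games}\label{s:ordinal}

This section proves Theorem C. An ordinal potential fixes the directions of the
flow but not its magnitudes, and this leaves room for a thin hidden path.

\subsection{A Path Construction}

Let $h=\lfloor n/2\rfloor$ and $N<2^{h}$. Write a vertex as a pair, with a
\emph{clock} in $\{0,1\}^{n-h}$ and a \emph{position} in $\{0,1\}^{h}$. Fix a
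simple path $\gamma_0=0,\gamma_1,\dots,\gamma_N$ of clock values. Let
$\xi_0=0,\xi_1,\dots,\xi_N$ be a simple random walk of positions. The vertices
\[
(\gamma_0,\xi_0),\ (\gamma_0,\xi_1),\ (\gamma_1,\xi_1),\ (\gamma_1,\xi_2),\
\dots,\ (\gamma_N,\xi_N)
\]
form a simple path $v_0=0,v_1,\dots,v_{2N}$ in the hypercube. Set
$\psi(v_t)=t$. For $v$ off the path set $\psi(v)=-|v|$, where $|v|$ is the number
of ones in $v$. Adjacent vertices have different values of $\psi$.

Direct every edge toward the larger value of $\psi$. The path edge
$v_{t-1}v_t$ carries $2tn^{n}$ units. Any other edge, between vertices with $s$
and $s-1$ ones, carries $n^{n-s}$ units. Let $u_i(v)$ be the amount on the edge
between $v$ and $v^{(i)}$ if that edge points to $v$, and $0$ otherwise. This is
a game with ordinal potential $\psi$ and $O(n\log n)$-bit payoffs.

\begin{lemma}\label{l:end}
Every vertex other than $v_{2N}$ is positive.
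\end{lemma}

\begin{proof}
A vertex is positive exactly when its outflow exceeds its inflow. An off-path
vertex with $s\ge1$ ones has outflow at least $sn^{n-s}$ and inflow at most
$(n-s)n^{n-s-1}$, which is smaller. At $v_t$ with $t<2N$, the path edges give a
net outflow of $2n^{n}$, and the other edges bring in at most $n^{n}$.
\end{proof}

\subsection{Finding the End of the Path}

The answer to a query is determined by which path vertices lie within distance
one of it, together with their indices. The next lemma applies to any game with
this property. Its proof follows the ``Hit The Path'' argument of Hart and
Nisan.

\begin{lemma}\label{l:hit}
A deterministic algorithm that makes $T<N/n^{2}$ queries will query $v_{2N}$
with probability $O(1/n)$.
\end{lemma}

\begin{proof}
Say that the $r$th query \emph{hits} if it is within distance one of a path
vertex built from some $\xi_t$ with $t>rn^{2}$. Querying $v_{2N}$ is a hit. If
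the $r$th query does not hit, its answer can be computed from
$\xi_0,\dots,\xi_{rn^{2}}$. So until the first hit, the $r$th query agrees with a
fixed function of $\xi_0,\dots,\xi_{(r-1)n^{2}}$.

Condition on these positions. By (\ref{e:walk}), each $\xi_t$ with $t>rn^{2}$
takes any given value with probability at most
\[
2\cdot2^{-h}+(1-2/h)^{n^{2}}\le3\cdot2^{-h}.
\]
There are $n+1$ vertices within distance one of the query, and each shares its
clock value with at most two path vertices. So the first hit occurs at step $r$
with probability at most $6(n+1)2^{-h}$. Summing over $r\le T<2^{h}/n^{2}$ proves
the lemma.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $N=2^{h}-1$ and $T=\lfloor N/(2n^{2})\rfloor$. Suppose that the algorithm
has expected cost at most $T/4$ on every game. By Markov's inequality, with
probability at least $1/4$ it both succeeds and has cost at most $T$. In that
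event it queries $v_{2N}$, by (\ref{e:npv}) and Lemma~\ref{l:end}. Some fixing of
its random choices achieves the same probability over the random path. For large
$n$ this contradicts Lemma~\ref{l:hit}.
\end{proof}

\section*{References}

\begin{list}{}{\leftmargin 1.8em \itemindent -1.8em \itemsep 0pt}

\item Aldous, D. (1983), ``Minimization Algorithms and Random Walk on the
$d$-Cube,'' \emph{Annals of Probability} 11, 403--413.

\item Anagnostides, I., C. Daskalakis, G. Farina, N. Golowich, T. Sandholm, and
B. H. Zhang (2026), ``On the Complexity of Correlated Equilibria Beyond
Normal-Form Games,'' arXiv:2605.17665.

\item Aumann, R. J. (1974), ``Subjectivity and Correlation in Randomized
Strategies,'' \emph{Journal of Mathematical Economics} 1, 67--96.

\item Babichenko, Y. and S. Barman (2015), ``Query Complexity of Correlated
Equilibrium,'' \emph{ACM Transactions on Economics and Computation} 3.

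\item Babichenko, Y. and A. Rubinstein (2020), ``Communication Complexity of
Nash Equilibrium in Potential Games,'' \emph{FOCS 2020}.

\item Candogan, O., I. Menache, A. Ozdaglar, and P. A. Parrilo (2011), ``Flows
and Decompositions of Games: Harmonic and Potential Games,'' \emph{Mathematics
of Operations Research} 36, 474--503.

\item Foster, D. and R. V. Vohra (1997), ``Calibrated Learning and Correlated
Equilibrium,'' \emph{Games and Economic Behavior} 21, 40--55.

\item Gr\"otschel, M., L. Lov\'asz, and A. Schrijver (1988), \emph{Geometric
Algorithms and Combinatorial Optimization}, Springer.

\item Hart, S. (1976), ``A Note on the Edges of the $n$-Cube,'' \emph{Discrete
Mathematics} 14, 157--163.

\item Hart, S. and A. Mas-Colell (2000), ``A Simple Adaptive Procedure Leading
to Correlated Equilibrium,'' \emph{Econometrica} 68, 1127--1150.

\item Hart, S. and N. Nisan (2018), ``The Query Complexity of Correlated
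Equilibria,'' \emph{Games and Economic Behavior} 108, 401--410 (first version
2013).

\item Hart, S. and D. Schmeidler (1989), ``Existence of Correlated Equilibria,''
\emph{Mathematics of Operations Research} 14, 18--25.

\item Jiang, A. X. and K. Leyton-Brown (2015), ``Polynomial-Time Computation of
Exact Correlated Equilibrium in Compact Games,'' \emph{Games and Economic
Behavior} 91, 347--359.

\item Johnson, D. S., C. H. Papadimitriou, and M. Yannakakis (1988), ``How Easy
Is Local Search?'' \emph{Journal of Computer and System Sciences} 37, 79--100.

\item Kelner, J. and P. Maymounkov (2011), ``Electric Routing and Concurrent
Flow Cutting,'' \emph{Theoretical Computer Science} 412.

\item Komorowski, T., C. Landim, and S. Olla (2012), \emph{Fluctuations in
Markov Processes}, Springer.

\item Lawler, G. F. and A. D. Sokal (1988), ``Bounds on the $L^2$ Spectrum for
Markov Chains and Markov Processes: A Generalization of Cheeger's Inequality,''
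\emph{Transactions of the American Mathematical Society} 309, 557--580.

\item Monderer, D. and L. S. Shapley (1996), ``Potential Games,'' \emph{Games
and Economic Behavior} 14, 124--143.

\item Papadimitriou, C. H. and T. Roughgarden (2008), ``Computing Correlated
Equilibria in Multi-Player Games,'' \emph{Journal of the ACM} 55.

\item Schild, A., S. Rao, and N. Srivastava (2018), ``Localization of Electrical
Flows,'' \emph{SODA 2018}.

\item Stein, E. M. (1970), \emph{Topics in Harmonic Analysis Related to the
Littlewood--Paley Theory}, Princeton University Press.

\item von Stengel, B. and D. Koller (1997), ``Team-Maxmin Equilibria,''
\emph{Games and Economic Behavior} 21, 309--321.

\item Zhang, S. (2009), ``Tight Bounds for Randomized and Quantum Local
Search,'' \emph{SIAM Journal on Computing} 39, 948--977.

\end{list}

\end{document}
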